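\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cpx}{{\mathbb C}}
\newcommand{\itg}{{\mathbb Z}}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\T}{\Theta}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}_\T}
\newcommand{\fp}{{\mathfrak p}_\T}
\newcommand{\fn}{{\mathfrak n}_\T}
\newcommand{\bn}{\bar{\mathfrak n}_\T}
\newcommand{\card}{\operatorname{card}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title{{\sf A short proof of the classification of homomorphisms between scalar generalized Verma modules of $\gl(n,\cpx)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Matumoto's theorem that every non-zero homomorphism between scalar generalized Verma modules of $\gl(n,\cpx)$ factors into elementary ones. It rests on a linear inequality obtained from the leading term of a singular vector.
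\end{abstract}

\section*{\S\,\,0.\quad Introduction}

A scalar generalized Verma module is obtained by inducing a character of a parabolic subalgebra to the ambient reductive Lie algebra. This article concerns the homomorphisms between such modules for an arbitrary parabolic subalgebra of $\gl(n,\cpx)$.

For a Borel subalgebra, the embeddings which Verma (\cite{Ve}) attached to reflections generate all homomorphisms, by a theorem of Bernstein, Gelfand and Gelfand (\cite{BGG}). Lepowsky (\cite{L1}) found analogous embeddings for restricted roots, and Boe (\cite{Boe}) settled the case of an abelian nilradical.

Matumoto (\cite{M1}) then defined elementary homomorphisms for any parabolic subalgebra (see Proposition 2.2.1). He conjectured that they generate all homomorphisms (\cite{M2} Conjecture A), and he proved the following case in \cite{M3}.

\medskip

{\bf Theorem} (Theorem 2.2.2)\quad
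{\it For $\gl(n,\cpx)$, every non-zero homomorphism between scalar generalized Verma modules factors into elementary homomorphisms.}

\medskip

The proof in \cite{M3}, the only one we know of, begins by reducing to integral parameters by a theorem of Soergel (\cite{So}). It then uses primitive ideals, in particular a theorem of Borho and Jantzen (\cite{BJ}), to show that the two parameters differ by a permutation of blocks of equal size. Finally, translation functors are iterated in five stages, until the parameters are so degenerate that a forbidden homomorphism is excluded by comparing weights.

Our main ingredient is a stronger substitute for the comparison of weights. The leading term of a singular vector is a semi-invariant polynomial on the nilradical. Evaluating it on one curve gives an inequality in which all blocks smaller than a prescribed size are absent (Lemma 3.2.1). Thus the small blocks need no control, and it is enough to truncate the parameters from above and from below (Lemma 3.3.1). A truncation takes a single tensor product and requires no prior knowledge of how the two parameters are related. So we need no primitive ideals, and we treat complex parameters directly. Apart from textbook facts, we take for granted only the existence of the elementary homomorphisms, which the statement of the theorem presupposes.

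The idea of verifying the tableau criterion of Ehresmann and Proctor (\cite{E}, \cite{P}) by translating to a degenerate parameter is Matumoto's, and this kind of translation goes back to Vogan (\cite{Vo}). Our truncations are the changes of parameter made in Steps 1 and 3 of \cite{M3} 3.3. Passing to the leading term is the algebraic form of taking the principal symbol of a differential operator. The dense orbit which we use is Richardson's (\cite{R}), and its representative comes from \cite{BHRR} (see also \cite{Ba}). The semi-invariants on the nilradical are known explicitly (\cite{BS}, \cite{JM}, \cite{FJ}), but we do not need their description.

\setcounter{section}{1}
\setcounter{subsection}{0}
\section*{\S\,\,1.\quad Notations and Preliminaries}

\subsection{General notations}

Let $\nat=\{0,1,2,\ldots\}$. For $a,b\in\cpx$, we write $a\preceq b$ if $b-a\in\nat$, and $a\prec b$ if moreover $a\neq b$. This is a total ordering on each coset of $\itg$. Maxima and minima within a coset refer to it.

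\subsection{Notations on parabolic subalgebras}

Fix positive integers $n_1,\ldots,n_k$ with sum $n$. Write $V=\cpx^n=V_1\oplus\cdots\oplus V_k$, where $V_i$ has a basis $v_{i,1},\ldots,v_{i,n_i}$, and order the $v_{i,j}$ lexicographically. Let $\fg=\gl(V)$, let $\fh$ be its diagonal subalgebra, and let $\rho$ be half the sum of the roots of the upper triangular matrices. A weight $\xi\in\fh^\ast$ has {\it coordinates} $\xi_{i,j}$, indexed like the basis of $V$.

Let $\fl=\bigoplus_i\gl(V_i)$, with set of simple roots $\T$. Let $\fn$ and $\bn$ consist of the strictly upper and strictly lower block triangular matrices, and let $\fp=\fl+\fn$. The invertible matrices in $\fp$ form a connected group $P_\T$. The diagonal blocks of $g\in P_\T$ are written $g_1,\ldots,g_k$.

If $\xi-\rho$ is the highest weight of a finite-dimensional irreducible $\fl$-module $E$, we let $\fn$ act on $E$ by zero and set
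\[ M_\T(\xi)=U(\fg)\otimes_{U(\fp)}E. \]
We call $\xi$ and $M_\T(\xi)$ {\it scalar} if $\dim E=1$. As in \cite{M3}, a scalar weight is written $\lambda=[\lambda_1,\ldots,\lambda_k]$. Its {\it entries} $\lambda_i$ are arbitrary complex numbers, and its coordinates in the $i$-th block are
\[ \lambda_i,\ \lambda_i-1,\ \ldots,\ \lambda_i-n_i+1. \]
The letters $\lambda,\mu,\nu$ always stand for scalar weights.

\subsection{Infinitesimal characters and tensor products}

We use three standard facts (cf.\ \cite{Hum} Chapter 1, 3.6, and 9.4). Here $F$ is a tensor power of $V$ or of $V^\ast$, possibly the trivial one.

\begin{itemize}
\item[(F1)] $U(\bn)$ has no zero divisors, and $M_\T(\xi)$ is a free $U(\bn)$-module. Its rank is one if $\xi$ is scalar.
\item[(F2)] The center of $U(\fg)$ acts on $M_\T(\xi)$ by a character $\chi_\xi$, and $\chi_\xi=\chi_\eta$ exactly when $\xi$ and $\eta$ have the same coordinates up to order. A module in the category ${\cal O}$ is the direct sum of its generalized eigenspaces for the center, and the projections to these are exact functors.
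\item[(F3)] $M_\T(\lambda)\otimes F\cong U(\fg)\otimes_{U(\fp)}(\cpx_{\lambda-\rho}\otimes F)$ has a finite filtration with quotients $M_\T(\lambda+\beta)$, where $\beta$ runs over the highest weights of the irreducible $\fl$-summands of $F$.
\end{itemize}

Verma's argument for injectivity gives the following.

\begin{lem}
Every non-zero homomorphism $M_\T(\mu)\to M_\T(\lambda)\otimes F$ is injective.
\end{lem}

\begin{proof}
By (F1) and (F3), the source is free of rank one over $U(\bn)$ and the target is torsion free.
\end{proof}

\setcounter{section}{2}
\setcounter{subsection}{0}
\section*{\S\,\,2.\quad Formulation of the main result}

\subsection{Formulation of the problem}

A non-zero homomorphism $M_\T(\nu)\to M_\T(\mu)$ is injective by Lemma 1.3.1. It is unique up to a scalar (Lepowsky \cite{L2}; the remark in 3.2 gives a proof). We express its existence by $M_\T(\nu)\subseteq M_\T(\mu)$, and the problem is to decide when this relation holds. If it does, then $\nu-\rho$ is a weight of $M_\T(\mu)$, so that $\mu_i-\nu_i\in\itg$ for all $i$.

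\subsection{The main result}

For $p<q$ with $n_p=n_q$, let $\sigma_{p,q}\lambda$ be the result of exchanging the entries $\lambda_p$ and $\lambda_q$.

\begin{prop}[\cite{Boe}, \cite{M1} Theorem 5.1.2]
If $p<q$, $n_p=n_q$, and $\lambda_q\preceq\lambda_p$, then $M_\T(\sigma_{p,q}\lambda)\subseteq M_\T(\lambda)$.
\end{prop}

These embeddings are the {\it elementary homomorphisms}. As usual, we disregard non-zero scalar factors and count the identity as the empty composition.

\begin{thm}[Matumoto]
For arbitrary scalar weights $\mu$ and $\nu$, every non-zero homomorphism $M_\T(\nu)\to M_\T(\mu)$ is a composition of elementary homomorphisms.
\end{thm}

\subsection{Reformulation in terms of a Bruhat ordering}

We write $\nu\leqs_\T\mu$ if $\nu$ can be reached from $\mu$ by finitely many exchanges $\lambda\mapsto\sigma_{p,q}\lambda$ as in Proposition 2.2.1. For an integer $r\geqs1$, an index $1\leqs s\leqs k$, and $c\in\cpx$, we set
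\[ N_{r,s,c}(\lambda)=\card\{i\mid i\leqs s,\ n_i=r,\ \lambda_i\succeq c\}. \]

\begin{thm}
The following conditions on $\mu$ and $\nu$ are equivalent.
\begin{itemize}
\item[(a)] $M_\T(\nu)\subseteq M_\T(\mu)$.
\item[(b)] $N_{r,s,c}(\nu)\leqs N_{r,s,c}(\mu)$ for all $r,s,c$, with equality when $s=k$.
\item[(c)] $\nu\leqs_\T\mu$.
\end{itemize}
\end{thm}

Under (c), a composition of elementary homomorphisms embeds $M_\T(\nu)$ in $M_\T(\mu)$. Hence (c) implies (a), and Theorem 2.2.2 follows from Theorem 2.3.1 by uniqueness. We prove that (b) implies (c) in 3.1, and that (a) implies (b) in 3.4.

\setcounter{section}{3}
\setcounter{subsection}{0}
\section*{\S\,\,3.\quad Proof of the main result}

\subsection{The tableau criterion}

The next lemma is the classical criterion for the Bruhat ordering (\cite{E}, \cite{P}). We include the usual argument, allowing repeated and complex entries.

\begin{lem}
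In Theorem 2.3.1, (b) implies (c).
\end{lem}

\begin{proof}
By the equalities for $s=k$, the entries of $\mu$ and $\nu$ with $n_i=r$ agree up to order, for each $r$. Suppose $\mu\neq\nu$. Let $p$ be the first index with $\mu_p\neq\nu_p$, and put $r=n_p$ and $b=\nu_p$. The inequality for $(r,p,b)$ gives $b\prec\mu_p$, and $b$ must occur in $\mu$ at a later block of size $r$. So there is a least $q>p$ with $n_q=r$ and $b\preceq\mu_q\prec\mu_p$.

We claim that (b) still holds with $\sigma_{p,q}\mu$ in place of $\mu$. The exchange lowers $N_{r,s,c}(\mu)$ by one if $p\leqs s<q$ and $\mu_q\prec c\preceq\mu_p$, and it changes no other count. For such $s$ and $c$,
\[ N_{r,s,b}(\lambda)-N_{r,s,c}(\lambda)=\card\{i\mid i\leqs s,\ n_i=r,\ b\preceq\lambda_i\prec c\}. \]
The indices $i<p$ contribute equally for $\mu$ and $\nu$. The index $p$ contributes for $\nu$, while no $i\geqs p$ contributes for $\mu$, by the choice of $q$. Therefore
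\[ N_{r,s,c}(\mu)-N_{r,s,c}(\nu)>N_{r,s,b}(\mu)-N_{r,s,b}(\nu)\geqs0, \]
which proves the claim. The exchange adds a positive integer to $\sum_i i\mu_i$, and $\mu$ has finitely many rearrangements. So repeating it leads to $\nu$.
\end{proof}

\subsection{The leading term of a singular vector}

\begin{lem}
If $M_\T(\nu)\subseteq M_\T(\mu)$, then for all $r\geqs1$ and $1\leqs s\leqs k$,
\[ \sum_{i\leqs s,\ n_i\geqs r}(\mu_i-\nu_i)\geqs0, \]
with equality when $s=k$.
\end{lem}

\begin{proof}
The degree filtration of $U(\fg)$ induces a $\fp$-stable filtration of $M_\T(\mu)$, whose graded $\fp$-module is $S(\fg/\fp)\otimes\cpx_{\mu-\rho}$. The trace form identifies $S(\fg/\fp)$ with the polynomial functions on $\fn$. The image in $M_\T(\mu)$ of the generator of $M_\T(\nu)$ transforms under $\fp$ by the character $\nu-\rho$. So its leading term is a non-zero polynomial $f$ on $\fn$ which transforms by $\nu-\mu$. As $P_\T$ is connected, this means
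\begin{equation}
f(gXg^{-1})=f(X)\prod_{i=1}^k(\det g_i)^{\mu_i-\nu_i}\qquad(g\in P_\T,\ X\in\fn).
\end{equation}

Define $x\in\fn$ by $xv_{i,j}=v_{h,j}$, where $h$ is the largest index with $h<i$ and $n_h\geqs j$, and by $xv_{i,j}=0$ if there is no such index. The Jordan blocks of $x$ have sizes $m_j=\card\{i\mid n_i\geqs j\}$. Hence its centralizer in $GL(V)$ has dimension
\[ \sum_{j,j'}\min(m_j,m_{j'})=\sum_in_i^2=\dim\fl. \]
The $P_\T$-orbit of $x$ thus has dimension at least $\dim\fp-\dim\fl=\dim\fn$. It is therefore dense in $\fn$, and (1) gives $f(x)\neq0$.

For $t\in\cpx^\times$, let $g(t)\in P_\T$ multiply $v_{i,r}$ by $t$ whenever $i\leqs s$ and $n_i\geqs r$, and fix the other basis vectors. If $a$ is the sum in the lemma, then (1) reads
\[ f\bigl(g(t)\,x\,g(t)^{-1}\bigr)=t^af(x). \]
Since $x$ lowers $i$ and preserves $j$, every matrix entry of $g(t)xg(t)^{-1}$ is $0$, $1$, or $t$. So the left side is a polynomial in $t$, and $a\geqs0$. If $s=k$, then $g(t)$ commutes with $x$, and $a=0$.
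\end{proof}

{\it Remark.}\quad By (1) and density, $f$ is determined by $f(x)$. So the leading terms of all non-zero homomorphisms $M_\T(\nu)\to M_\T(\mu)$ are proportional, and in particular have the same degree. Two independent homomorphisms would have a non-zero combination of smaller degree. This proves the uniqueness quoted in 2.1.

\subsection{Truncation of parameters}

For $c\in\cpx$, we define scalar weights $A_c\lambda$ and $B_c\lambda$ by
\begin{align*}
(A_c\lambda)_i&=\begin{cases}c&\text{if }\lambda_i\succeq c,\\ \lambda_i&\text{otherwise,}\end{cases}\\
(B_c\lambda)_i&=\begin{cases}c+n_i-1&\text{if }\lambda_i\preceq c+n_i-1,\\ \lambda_i&\text{otherwise.}\end{cases}
\end{align*}
Thus $A_c$ shifts each block down just far enough to leave no coordinate $\succ c$, and $B_c$ shifts each block up just far enough to leave no coordinate $\prec c$.

\begin{lem}
Let $\lambda\mapsto\lambda'$ be either $A_c$ or $B_c$. If $M_\T(\nu)\subseteq M_\T(\mu)$, then $M_\T(\nu')\subseteq M_\T(\mu')$.
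\end{lem}

\begin{proof}
Put $d(\lambda)=\sum_in_i|\lambda_i-\lambda'_i|$ and $d=\min(d(\mu),d(\nu))$.

Consider $A_c$ first. Let $F=(V^\ast)^{\otimes d}$. Let $TM$ be the sum of the generalized eigenspaces of $M\otimes F$ for those $\chi_\xi$ such that $\xi$ has no coordinate $\succ c$. We claim that, for $\lambda\in\{\mu,\nu\}$,
\begin{itemize}
\item[$(\ast)$] $TM_\T(\lambda)\neq0$ if and only if $d(\lambda)=d$, and in that case $TM_\T(\lambda)$ has a finite filtration with all quotients isomorphic to $M_\T(\lambda')$.
\end{itemize}
Indeed, $TM_\T(\lambda)$ is filtered by those $M_\T(\lambda+\beta)$ in (F3) for which $\lambda+\beta$ has no coordinate $\succ c$. The coordinates of such a $\beta$ are non-positive integers with sum $-d$, weakly decreasing in each block. The condition on $\lambda+\beta$ therefore gives
\begin{equation}
\beta_{i,j}\leqs\beta_{i,1}\leqs\lambda'_i-\lambda_i.
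\end{equation}
Summing over $i$ and $j$, we get $d\geqs d(\lambda)$. Hence $d=d(\lambda)$, equality holds throughout (2), and $\lambda+\beta=\lambda'$. Conversely, if $d=d(\lambda)$, then $\beta=\lambda'-\lambda$ does occur, as the weight of the $\fl$-summand $\bigotimes_i(\wedge^{n_i}V_i^\ast)^{\otimes(\lambda_i-\lambda'_i)}$ of $F$. This proves $(\ast)$.

Now $TM_\T(\nu)$ is a submodule of $TM_\T(\mu)$, and at least one of the two is non-zero. So $TM_\T(\mu)\neq0$, and $(\ast)$ gives a surjection
\[ \psi:M_\T(\mu)\otimes F\longrightarrow TM_\T(\mu)\longrightarrow M_\T(\mu'). \]
The adjoint map $M_\T(\mu)\to M_\T(\mu')\otimes F^\ast$ is injective by Lemma 1.3.1, so it does not vanish on $M_\T(\nu)$. Hence $\psi$ is non-zero on $M_\T(\nu)\otimes F$, and therefore on $TM_\T(\nu)$. In the filtration $(\ast)$ of $TM_\T(\nu)$, take the smallest term on which $\psi$ is non-zero. There $\psi$ induces a non-zero homomorphism $M_\T(\nu')\to M_\T(\mu')$.

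For $B_c$, take $F=V^{\otimes d}$ and keep those $\chi_\xi$ such that $\xi$ has no coordinate $\prec c$. The coordinates of $\beta$ are now non-negative with sum $d$, and (2) becomes $\beta_{i,j}\geqs\beta_{i,n_i}\geqs\lambda'_i-\lambda_i$. The required summand of $F$ is $\bigotimes_i(\wedge^{n_i}V_i)^{\otimes(\lambda'_i-\lambda_i)}$. The rest is unchanged.
\end{proof}

\subsection{Proof of Theorem 2.3.1}

It remains to deduce (b) from (a). Assume $M_\T(\nu)\subseteq M_\T(\mu)$, and fix $r$, $s$, and $c$. Recall that $\mu_i-\nu_i\in\itg$ for all $i$.

We may assume that $\mu_i=\nu_i$ whenever $\mu_i\notin c+\itg$. Indeed, for each such $i$ in turn, we apply $A_b$ to both weights, with $b=\min(\mu_i,\nu_i)$. This preserves (a) by Lemma 3.3.1. It makes the $i$-th entries equal, keeps equal entries equal, and does not affect $N_{r,s,c}$.

For $\lambda\in\{\mu,\nu\}$, put $\bar\lambda=B_{c-r}A_c\lambda$. Lemma 3.3.1 gives $M_\T(\bar\nu)\subseteq M_\T(\bar\mu)$. The entries outside $c+\itg$ have not moved, and the others are
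\[ \bar\lambda_i=\max\bigl(\min(\lambda_i,c),\ c+n_i-r-1\bigr). \]
If $n_i>r$, this equals $c+n_i-r-1$, for $\mu$ and $\nu$ alike. If $n_i=r$, it equals $c$ when $\lambda_i\succeq c$, and $c-1$ otherwise. Consequently
\[ N_{r,s,c}(\mu)-N_{r,s,c}(\nu)=\sum_{i\leqs s,\ n_i\geqs r}(\bar\mu_i-\bar\nu_i). \]
By Lemma 3.2.1, the right side is non-negative, and it is zero when $s=k$. This is (b). Theorems 2.3.1 and 2.2.2 follow. \quad Q.E.D.

\subsection{Examples}

We first revisit the example of \cite{M3} 3.4, where the block sizes are $(4,1,2,1,2,4)$ and
\[ \mu=[4,3,-1,-4,2,-2],\qquad\nu=[-2,-4,2,3,-1,4]. \]
Condition (b) fails for $(r,s,c)=(2,3,2)$. Applying $B_0A_2$ gives
\[ \bar\mu=[3,2,1,0,2,3],\qquad\bar\nu=[3,0,2,2,1,3]. \]
The sum in Lemma 3.2.1 skips the second block and equals $(3-3)+(1-2)=-1$. So $M_\T(\nu)\not\subseteq M_\T(\mu)$.

The next example shows why the leading term is needed. Take block sizes $(1,2,2,1)$ and
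\[ \mu=[1,0,1,-1],\qquad\nu=[-1,1,0,1]. \]
Condition (b) fails for $(r,s,c)=(2,2,1)$, and $B_{-1}A_1$ fixes both weights. The difference $\mu-\nu$ has coordinates $(2,-1,-1,1,1,-2)$ and is a sum of positive roots, so comparing weights does not exclude a homomorphism. Lemma 3.2.1 does, since $\mu_2-\nu_2=-1$.

\end{document}
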